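\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[colorlinks=true]{hyperref}
\usepackage[noend,noline,ruled,linesnumbered]{algorithm2e}
\DontPrintSemicolon
\SetArgSty{textnormal}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}

\title{\bf Tight Bounds for Learning Linear Rankings\\ and Classifiers in the Presence of Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the search for an unknown linear ranking or linear classifier of $n$ known points in $\R^d$.
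Each query is a guess for the target.
The reply either confirms it or gives a counterexample, and up to $k$ counterexamples may be false.
When the replies follow shortest paths in a graph, the weighted median strategy of Emamjomeh-Zadeh et al.\ [STOC 2016] and Dereniowski et al.\ [SOSA 2019] needs $\bigo(d\log n+k)$ queries.
For rankings with unrestricted counterexamples, Alon, Moran and Moran [2026] proved the bounds $\bigo(d^2\log n+dk)$ and $\Omega(d\log n+dk)$, and left the factor $d$ between them open.

We show that the quadratic dependence on the dimension is necessary, even for randomized strategies.
If the queries must be linear rankings, the query complexity is $\Theta(d^2\log n+dk)$ for all $n\ge d^3$.
If the queries may be arbitrary orders, it is $\Theta(d^2\log n+dk)$ for $n\ge 2^{\log^3 d}$, and within a factor $\bigo(\log^2 d)$ of this value for all $n\ge d^8$.

The same construction settles the corresponding question for classifiers.
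For $n\ge d^3$, properly learning a halfspace over $n$ points takes $\Theta(d^2\log n+dk)$ equivalence queries in the worst case, which is $d$ times the bound available to improper learners.
Equivalently, finding a point in an unknown cell of a known arrangement of $n$ hyperplanes takes $\Theta(d^2\log n)$ calls to a separation oracle.
\end{abstract}

\section{Introduction} \label{sec:intro}

Fix a set $X$ of $n$ points in $\R^d$.
A \emph{linear ranking} sorts the points $a\in X$ by increasing $\langle w,a\rangle$, for a vector $w$ that produces no ties.
A \emph{linear classifier} labels each $a\in X$ with the sign of $w_0+\langle w,a\rangle$, where none of these values is zero.
Two players who know $X$ play as follows.
\begin{quote}
The \emph{Responder} secretly fixes a \emph{target}, which is a linear ranking or a linear classifier.
In every round the \emph{Questioner} submits a \emph{query}, which is a guess for the target.
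If the guess is right, the Responder may confirm it, and this ends the game.
If there is no confirmation, the Responder must return a \emph{counterexample}: two points that the query is said to order incorrectly, or a point that it is said to label incorrectly.
Up to $k$ counterexamples may be false, and these are called \emph{lies}.
The Questioner wants to end the game in few rounds.
\end{quote}
There are three versions.
In the \emph{classifier game} the queries are linear classifiers.
In the \emph{ranking game} we either require \emph{linear queries}, which are linear rankings, or allow \emph{arbitrary queries}, which are any total orders of $X$.
For $k=0$ this is Angluin's model of equivalence queries~\cite{Ang88}.

Rankings and classifiers are two of the main applications of searching in graphs with errors~\cite{EK17,DTUW19}.
The set $\cH$ of possible targets satisfies $\log|\cH|=\bigo(d\log n)$.
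Suppose that queries are arbitrary orders and that the returned pair must be adjacent in the queried order.
Then a truthful reply names an edge on a shortest path to the target in the graph of all orders.
The Questioner can give each element of $\cH$ a weight, query a weighted median of the graph, and reduce the weights of the targets that contradict the reply.
Every reply contradicts at least half of the weight, so the game ends after $\bigo(d\log n+k)$ rounds~\cite{EKS16,EK17,DTUW19}.
The same holds for classifiers if arbitrary labelings may be queried, with the hypercube as the graph.

This argument does not apply to the three games above.
A user may complain about any misplaced pair, and a system may be able to deploy only linear classifiers.
The natural replacement for the median is a weighted centerpoint, which guarantees only that a fraction of about $1/d$ of the weight is contradicted.
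It gives the query complexity
\begin{equation} \label{eq:upper}
\bigo(d^2\log n+dk).
\end{equation}
Alon, Moran and Moran~\cite{AMM26} proved this bound for linear rankings, together with the lower bound $\Omega(d\log n+dk)$.
Thus each lie does cost $d$ queries.
They left open whether the factor $d$ is also lost in the main term.
There is a reason to hope that it is not.
When all $n!$ rankings are possible targets, they show that the main term stays $\Theta(n\log n)$, as if a median were available.

\subsection{Our Contribution --- Tight Query Complexity}

We prove that the factor $d$ is lost in the main term as well.
In both theorems below, the bound is on the expected number of queries of any randomized strategy, against a Responder whose target is fixed before the game starts.
All implied constants are absolute, and logarithms are binary unless written $\ln$.

\begin{theorem} \label{th:linear}
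Let $d\ge5$, $n\ge d^2$ and $k\ge0$.
For the classifier game, and for the ranking game with linear queries, there is a set of $n$ points in $\R^d$ on which every strategy needs
\[\Omega\left(d^2\log\frac{2n}{d^2}+dk\right)\]
queries.
\end{theorem}

A Questioner who may query arbitrary orders is not bound by the geometry, so this case needs a further idea.

\begin{theorem} \label{th:arbitrary}
There is a constant $d_0$ such that the following holds for $d\ge d_0$, $n\ge d^8$ and $k\ge0$.
For the ranking game with arbitrary queries, there is a set of $n$ points in $\R^d$ on which every strategy needs
\[\Omega\left(d^2\log n\cdot\min\left\{1,\frac{\log n}{\log^3 d}\right\}+dk\right)\]
queries.
\end{theorem}

Together with~\eqref{eq:upper}, these bounds determine the query complexity.
They also do so in the \emph{probabilistic model}, where in each round, independently with probability $p$, the Responder is permitted to lie.

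\begin{corollary} \label{cor:tight}
Let $d\ge d_0$.
Assume $n\ge d^3$ in the two games of Theorem~\ref{th:linear}, and $n\ge2^{\log^3 d}$ in the game of Theorem~\ref{th:arbitrary}.
In the worst case over $X$, for deterministic and for randomized strategies alike:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the query complexity with $k$ lies is $\Theta(d^2\log n+dk)$;
\item in the probabilistic model with $p\le\frac{1}{2(d+2)}$, ending the game with probability at least $1-\delta$ takes $\Theta(d^2\log n)$ queries, for any $n^{-d}\le\delta\le\frac12$.
\end{enumerate}
\end{corollary}

\paragraph{Comparison with \cite{AMM26}.}
The new part of these statements is the main term of the lower bounds.
It is forced without any lies, so it does not depend on the conventions that govern lying.
The upper bound~\eqref{eq:upper} and the term $\Omega(dk)$ for rankings are due to~\cite{AMM26}, and we prove them again only to be self-contained.
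For arbitrary queries and $d^8\le n<2^{\log^3 d}$ we do not obtain a constant-factor answer.
There Theorem~\ref{th:arbitrary} reduces the gap from $d$ to at most $\bigo(\log^2 d)$.

\paragraph{Cutting planes.}
By duality, the classifier game with $k=0$ asks for a point in an unknown cell of a known arrangement of $n$ hyperplanes.
Each reply is a hyperplane of the arrangement that separates the query from the cell.
The center of gravity method, which rests on Gr\"unbaum's inequality~\cite{Gru60}, needs $\bigo(d)$ queries per bit of precision.
Theorem~\ref{th:linear} shows that a bound independent of the precision must be quadratic in $d$, even if the pool of possible constraints is known and has size $d^3$.

\subsection{Our Contribution --- Lower Bound Techniques}

A Responder who keeps half of the candidates in each round forces only $\log|\cH|=\bigo(d\log n)$ queries.
To gain another factor $d$, a typical reply must eliminate only an $\bigo(1/d)$ fraction of the candidates.
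A single simplex, or a single Condorcet cycle as in~\cite{AMM26}, allows such replies for about $d$ rounds.
We prolong this in two ways.

The first is the use of decoys.
Take $q=\Omega(d)$ pairs of coordinates $(x_j,y_j)$ of the unknown vector $w$.
In the target exactly one pair is large, and its ratio $x_j/y_j$ is a secret of $\ell=\Theta(\log n)$ bits.
An inequality on $\sum_j y_j$ forces every query to make some pair large.
The Responder replies with a step of binary search for the ratio of that pair.
If this pair is small in the target, then both outcomes of the step are true statements, so the Responder can follow a decoy secret.
The Questioner must complete about $q/2$ binary searches before finding the large pair.

The second is the reuse of dimensions.
After these $\Omega(q\ell)$ queries only one pair is spent.
The others are known to be small, but they are unconstrained at a much finer scale.
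We therefore repeat the construction in $\Omega(d)$ phases, at decreasing scales.
Removing the spent pairs from the sum would call for exponentially many different inequalities.
We instead keep a single sum over all pairs, and cancel each spent pair by a separate upper bound on its $y_j$.

An arbitrary order respects nothing but transitivity.
Hence for Theorem~\ref{th:arbitrary} the conflicting inequalities must be consecutive differences along a cycle of points of $X$.
These points are prefix sums of the $y_j$, and each of them depends on all earlier phases.
We store selected prefix sums in $\bigo(d)$ extra coordinates, so that most points of the cycle have short descriptions.
This keeps $X$ small.

Two ingredients are borrowed from other areas.
Giving each alternative of a disjunction its own copy of the variables is Balas's formulation for a union of polyhedra~\cite{Bal79}.
Dyadic blocks with sampled prefix sums are standard in range searching~\cite{BS80,Cha88}.

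\subsection{Related Work}

Searching with lies has a long history, surveyed by Pelc~\cite{Pel02}.
Emamjomeh-Zadeh, Kempe and Singhal~\cite{EKS16} introduced the median strategy for general graphs, and Emamjomeh-Zadeh and Kempe~\cite{EK17} applied it to interactive learning.
Dereniowski, Tiegel, Uzna\'nski and Wolleb-Graf~\cite{DTUW19} analyzed it for adversarial lies and derived sharper bounds for random errors.
These were refined in~\cite{DLU25}.
The strategy in Appendix~\ref{sec:upper} uses the weights of~\cite{DTUW19}, which are of the same kind as those of the weighted majority algorithm~\cite{LW94}.

For classifiers, improper equivalence queries are governed by the Littlestone dimension~\cite{Lit88}, which is $\bigo(d\log n)$ for halfspaces over $n$ points.
General upper bounds for proper learners multiply this dimension by a Helly-type parameter of the class~\cite{CF20,HLM21}.
Theorem~\ref{th:linear} shows that such a product cannot be avoided for halfspaces.
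Maass and Tur\'an~\cite{MT94} studied the grid $\{1,\ldots,b\}^d$, with bounds $\Omega(d^2\log b)$ and $\bigo(d^2\log(bd))$.
The grid has $n=b^d$ points, so their lower bound is of order $d\log n$.
We are not aware of a stronger earlier lower bound in terms of $d$ and $n$.
Responders that eliminate few candidates per query go back to Angluin's approximate fingerprints~\cite{Ang90}.

The situation is different if the Questioner chooses the linear tests to be performed.
Hopkins, Kane, Lovett and Mahajan~\cite{HKLM20} locate a point among $n$ hyperplanes with $d\log n$ such tests, up to lower-order factors.

\section{Preliminaries} \label{sec:preliminaries}

We write $[q]=\{1,\ldots,q\}$.
A \emph{claim} is a statement ``$a$ precedes $b$'' about two distinct points of $X$, or a statement ``$a$ has label $\sigma$''.
Each query and each target either \emph{satisfies} or \emph{violates} a given claim.
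In these terms, a counterexample is a claim violated by the query, and it is a lie if the target violates it too.

We identify a vector $a$ with the linear \emph{form} $w\mapsto\langle a,w\rangle$, and we describe forms by naming the coordinates of $w$.
One coordinate is always called $w_0$.
A number that appears as a term of a form stands for that multiple of $w_0$.
Our targets will be given by vectors with $w_0=1$.

It is enough to construct at most $n$ points in dimension at most $d$, since we can append zero coordinates and add points that no claim mentions.
We may also describe a target by a vector that produces ties or zero values.
Every claim that we need to be true will be a strict inequality at this vector, so a small generic perturbation gives a valid target that satisfies all of them.

Both lower bounds use the following structure.
It has $T$ \emph{phases} with $q$ \emph{options} each, and $R=2^\ell$ possible secrets per phase.

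\begin{definition} \label{def:system}
Let $T,q,\ell\ge1$ and $R=2^\ell$.
A \emph{history} for phase $t\in[T]$ is a sequence $h\in[q]^{t-1}$.
A \emph{code} consists of $i_1,\ldots,i_T\in[q]$ and $s_1,\ldots,s_T\in\{0,\ldots,R-1\}$.
A \emph{$(T,q,\ell)$-system} assigns a target to each code.
It also assigns to each history $h$ a set of claims $F(h)$, and claims $G(h,i)$, $A(h,i,c)$ and $B(h,i,c)$ for $i\in[q]$ and $c\in[R-1]$.
These must have the following properties.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item \label{S1} For each $h$, every query violates a claim of $F(h)$ or one of the claims $G(h,i)$.
\item \label{S2} A query that violates $G(h,i)$ violates, for each $c$, at least one of $A(h,i,c)$ and $B(h,i,c)$.
\item \label{S3} For each code and each $t\in[T]$, with $h=(i_1,\ldots,i_{t-1})$, the target of the code satisfies:
\begin{itemize}
\item all claims of $F(h)$;
\item $G(h,i)$, $A(h,i,c)$ and $B(h,i,c)$ for all $i\ne i_t$ and all $c$;
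\item $A(h,i_t,c)$ for $c\le s_t$, and $B(h,i_t,c)$ for $c>s_t$.
\end{itemize}
\end{enumerate}
\end{definition}

Informally, $G(h,i)$ says that $i$ is not the true option of the current phase.
The claim $A(h,i,c)$ says that if it is, then the secret is at least $c$, and $B(h,i,c)$ says that if it is, then the secret is less than $c$.

\section{Hiding the Target} \label{sec:main}

We first describe a randomized Responder for an arbitrary $(T,q,\ell)$-system.
Before the game it draws $i_t\in[q]$ for $t\in[T]$, and $\sigma_{t,i}\in\{0,\ldots,R-1\}$ for $t\in[T]$ and $i\in[q]$, all uniformly and independently.
Its target is the one assigned to the code $i_1,\ldots,i_T$ with $s_t=\sigma_{t,i_t}$.
The other numbers $\sigma_{t,i}$ are the decoys.

Between rounds the Responder remembers the current phase $t$, intervals $S_{t,i}$ containing $\sigma_{t,i}$, and counters $\kappa_i$.
Initially $t=1$, $S_{t,i}=\{0,\ldots,R-1\}$ and $\kappa_i=0$.
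Each query is handled by Algorithm~\ref{alg:responder}.

\begin{figure}[ht]
\begin{center}
\begin{minipage}{.8\linewidth}
\begin{algorithm}[H]
\SetAlgoRefName{RESPONDER}
\caption{The reply to a query $Q$.}
\label{alg:responder}
\While{$t\le T$}{
  $h\gets(i_1,\ldots,i_{t-1})$\;
  \If{$Q$ violates a claim of $F(h)$}{\Return that claim}
  $i\gets$ the least option such that $Q$ violates $G(h,i)$\;
  \While{$|S_{t,i}|>1$}{
    $c\gets$ the least element of the upper half of $S_{t,i}$\;
    $S_{t,i}\gets$ the half of $S_{t,i}$ that contains $\sigma_{t,i}$\label{ln:halve}\;
    \If{$Q$ violates $A(h,i,c)$ and $\sigma_{t,i}\ge c$}{\Return $A(h,i,c)$}
    \If{$Q$ satisfies $A(h,i,c)$ and $\sigma_{t,i}<c$}{\Return $B(h,i,c)$}
  }
  \If{$t=1$ and $\kappa_i<k$}{
    $\kappa_i\gets\kappa_i+1$\;
    \Return $G(h,i)$\label{ln:delay}\;
  }
  \If{$i\ne i_t$\label{ln:test}}{\Return $G(h,i)$}
  $t\gets t+1$\;
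}
\Return any truthful reply\;
\end{algorithm}
\end{minipage}
\end{center}
\end{figure}

\subsection{Analysis of the Strategy}

The next theorem reduces our task to constructing large systems on few points.

\begin{theorem} \label{th:system}
Suppose that a game has a $(T,q,\ell)$-system.
Then for every randomized strategy of the Questioner there is a deterministic Responder, with a fixed target and at most $k$ lies, against which the expected number of queries is at least
\[\frac{Tq\ell}{4}+\frac{kq}{2}.\]
\end{theorem}

We check that the replies are legal, and then count how many options the Questioner has to explore.

\begin{lemma} \label{lem:legal}
Every claim returned by Algorithm~\ref{alg:responder} is violated by the query, and at most $k$ of these claims are lies.
\end{lemma}
\begin{proof}
The option $i$ exists by~\ref{S1}.
The claim $B(h,i,c)$ is returned only if $Q$ violates $G(h,i)$ and satisfies $A(h,i,c)$, so $Q$ violates it by~\ref{S2}.
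All other returned claims are violated by the choice made in the algorithm.

By~\ref{S3}, the claims of $F(h)$ and all claims about options $i\ne i_t$ are true.
For $i=i_t$ we have $\sigma_{t,i}=s_t$.
So $A(h,i,c)$ is returned only if $c\le s_t$, and $B(h,i,c)$ only if $c>s_t$, and these claims are true as well.
The only possible lie is therefore $G(h,i_1)$ in line~\ref{ln:delay}, and it is returned at most $k$ times.
\end{proof}

Assume from now on that the game ends with probability one, as otherwise the expected number of queries is infinite.
No query is confirmed while $t\le T$, so all phases are completed.
Say that option $i$ is \emph{tested} in phase $t$ when line~\ref{ln:test} is executed with these values of $t$ and $i$.
Let $N_t$ be the number of distinct options tested in phase $t$.

We expose the random choices of the Responder only when they are used.
Up to the end of phase $T$, the number $\sigma_{t,i}$ is accessed only through the bits read in line~\ref{ln:halve}.
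Until phase $t$ is completed, $i_t$ is accessed only through the tests of that phase.
The queries depend only on the earlier replies and on the Questioner's own randomness.

\begin{lemma} \label{lem:tests}
For every $t\in[T]$ we have $\E[N_t]=(q+1)/2$.
\end{lemma}
\begin{proof}
At any moment of phase $t$, conditioned on everything exposed so far, $i_t$ is uniform among the options not yet tested.
The phase ends exactly when $i_t$ is tested.
Hence $\Pr[N_t=r\mid N_t\ge r]=1/(q-r+1)$ for $r\in[q]$, which means that $N_t$ is uniform on $[q]$.
\end{proof}

We can now prove Theorem~\ref{th:system}.
Call an execution of line~\ref{ln:halve} a \emph{halving}.
There are at most $Tq\ell$ halvings.
Each of them reads a fresh uniform bit of some $\sigma_{t,i}$.
Whether $Q$ violates $A(h,i,c)$ is determined before this bit is read, and in either case exactly one value of the bit makes the algorithm return at once.
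So each halving, conditioned on the past, produces a reply with probability $1/2$.
By linearity of expectation, the expected number of replies produced by halvings is half the expected number of halvings.

An option is tested only after $\ell$ halvings of its interval.
In the first phase, it must also have produced $k$ replies in line~\ref{ln:delay}.
Different replies answer different rounds, so by Lemma~\ref{lem:tests} the expected number of queries is at least
\[\frac{\ell}{2}\sum_{t=1}^T\E[N_t]+k\,\E[N_1]\ \ge\ \frac{Tq\ell}{4}+\frac{kq}{2}.\]
Some outcome of the Responder's initial random choices attains at least this average.
Fixing it completes the proof of Theorem~\ref{th:system}.

\subsection{Hiding a Secret in Two Coordinates}

Both constructions have an integer parameter $m\ge1$ and use the same scales.
For $R=2^\ell\ge2$ and $t\ge1$ let
\[\beta_t=(16mR)^{-t},\qquad \eta_t=\frac{\beta_t}{4m}=4R\beta_{t+1}.\]
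Note that $\sum_{r>t}\beta_r\le2\beta_{t+1}$.
Given two forms $x,y$ and $c\in[R-1]$, define the forms
\[G_t(y)=2\eta_t-y,\qquad A_{t,c}(x,y)=\eta_t+x-cy,\qquad B_{t,c}(x,y)=\eta_t-x+(c-1)y.\]
They satisfy the identity
\begin{equation} \label{eq:split}
A_{t,c}(x,y)+B_{t,c}(x,y)=G_t(y).
\end{equation}

\begin{lemma} \label{lem:local}
Evaluate the forms at a vector with $w_0=1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $0\le x\le R\beta_{t+1}$ and $0\le y\le2\beta_{t+1}$, then $G_t(y)$, $A_{t,c}(x,y)$ and $B_{t,c}(x,y)$ are positive for all $c$.
\item If $x=s\beta_t$ for an integer $s$, and $\beta_t\le y\le\beta_t+2\beta_{t+1}$, then $A_{t,c}(x,y)>0$ for $c\le s$, and $B_{t,c}(x,y)>0$ for $c>s$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (a) we have $A_{t,c}\ge\eta_t-2R\beta_{t+1}>0$ and $B_{t,c}\ge\eta_t-R\beta_{t+1}>0$.
Then $G_t>0$ by~\eqref{eq:split}.
In case (b), if $c\le s$ then $A_{t,c}\ge\eta_t+(s-c)\beta_t-2R\beta_{t+1}>0$.
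If $c>s$ then $B_{t,c}\ge\eta_t+(c-1-s)\beta_t>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:linear}}

Let $m=2\lfloor(d-1)/4\rfloor$, $T=q=m/2$ and $\ell=\lfloor\log(2n/d^2)\rfloor\ge1$.
We use the $2m+1\le d$ coordinates
\[w_0,\quad x_1,\ldots,x_m,\quad y_1,\ldots,y_m.\]
Each claim will say that some form is positive at $w$.
We first specify the forms, and afterwards turn them into points.

\paragraph{Targets.}
A history $h=(i_1,\ldots,i_{t-1})$ determines distinct \emph{spent positions} $j_1,\ldots,j_{t-1}\in[m]$ by the following recursion.
Given the spent positions of $h$, let $p_1<\cdots<p_q$ be the $q$ smallest unspent positions.
If $h$ is extended by $i_t$, put $j_t=p_{i_t}$.
A code thus determines $j_1,\ldots,j_T$.
Its target is the vector with $w_0=1$,
\[y_{j_r}=\beta_r\quad\text{and}\quad x_{j_r}=s_r\beta_r\qquad\text{for }r\in[T],\]
and with all other coordinates equal to zero.

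\paragraph{Claims.}
For a history $h$ of phase $t$, the claims $G(h,i)$, $A(h,i,c)$ and $B(h,i,c)$ are the forms
\[G_t(y_{p_i}),\qquad A_{t,c}(x_{p_i},y_{p_i}),\qquad B_{t,c}(x_{p_i},y_{p_i}).\]
The set $F(h)$ consists of the forms
\begin{enumerate}[label=(F\arabic*)]
\item \label{F1} $w_0$;
\item \label{F2} $\sum_{j=1}^m y_j-\sum_{r=1}^T\beta_r+\eta_T$;
\item \label{F3} $\beta_r+\eta_T-y_{j_r}$, for each $r<t$;
\item \label{F4} $G_t(y_j)$, for each unspent position $j\notin\{p_1,\ldots,p_q\}$.
\end{enumerate}

To prove~\ref{S1}, add up the forms \ref{F2}--\ref{F4} and all forms $G(h,i)$.
Every $y_j$ cancels, and the sum is $w_0$ multiplied by
\[-\sum_{r=t}^T\beta_r+t\eta_T+2(m-t+1)\eta_t\ \le\ -\beta_t+(2m+1)\eta_t\ <\ 0.\]
So no vector makes all these forms positive together with \ref{F1}.
Property~\ref{S2} follows from~\eqref{eq:split}.

For~\ref{S3}, evaluate the forms at the target of a code that extends $h$.
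The form \ref{F1} equals $1$, and the forms \ref{F2} and \ref{F3} equal $\eta_T$.
An unspent position $j\ne j_t$ is either used in a later phase or never, so $0\le y_j\le\beta_{t+1}$ and $0\le x_j\le R\beta_{t+1}$.
Lemma~\ref{lem:local}(a) therefore covers \ref{F4} and the options $i\ne i_t$.
Lemma~\ref{lem:local}(b) covers the option $i_t$.

\paragraph{Points.}
Each pair consisting of a phase and a position accounts for $2(R-1)$ forms of type $A$ or $B$, one form of type $G$, and one form of type \ref{F3}.
With \ref{F1} and \ref{F2}, there are at most $2RTm+2=m^2R+2$ forms over all histories.

In the ranking game, let $X$ consist of these forms and the origin.
The claim for a form $f$ is that the origin precedes $f$.
The linear ranking given by $w$ satisfies this claim exactly when $f(w)>0$.

In the classifier game, write $w=(w_0,w')$ and $f(w)=f_0w_0+\langle f',w'\rangle$.
Every form above has $f_0\ne0$.
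Put the point $f'/f_0\in\R^{2m}$ into $X$, and let the claim be that its label is the sign of $f_0$.
Again, the classifier given by $w$ satisfies this claim exactly when $f(w)>0$.

In both games $|X|\le m^2R+3\le d^2R/2\le n$, and we have built a $(T,q,\ell)$-system.
Since $m\ge d/4$, Theorem~\ref{th:system} gives the lower bound $d^2\ell/256+dk/16$. \qed

\subsection{Proof of Theorem~\ref{th:arbitrary}}

Choose the parameters
\[m=4\left\lfloor\frac{d-1}{12}\right\rfloor,\qquad
q=\frac m2,\qquad
L=\lceil\log m\rceil,\qquad
\ell=\left\lfloor\frac{\log n}{4}\right\rfloor,\]
\[\lambda=\left\lfloor\frac{\log n}{8\log m}\right\rfloor,\qquad
T=\left\lfloor\frac m4\min\left\{1,\frac{\lambda}{L^2}\right\}\right\rfloor.\]
Since $n\ge d^8$, we have $\lambda\ge1$.
For $d_0$ large enough we also have $\ell\ge1$ and $T\ge1$, and
\begin{equation} \label{eq:T}
T=\Omega\left(d\cdot\min\left\{1,\frac{\log n}{\log^3 d}\right\}\right).
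\end{equation}

As before, phase $r$ will spend a position $j_r\in[m]$.
The target will now store the prefix sums $\sum_{r:\,j_r\le j}\beta_r$ for $j\in[m]$.
In phase $t$ we need to subtract from such a sum the contribution of the phases $r<t$, using a form that comes from a small family.

\paragraph{Coordinates.}
For $0\le e<L$, a \emph{block of level $e$} is a set $\{a2^e+1,\ldots,(a+1)2^e\}$ contained in $[T]$, where $a\ge0$ is an integer.
The binary expansion of $t-1$ partitions $[t-1]$ into blocks, with at most one block of each level.
Call this partition $\mathcal D_t$.
The \emph{spacing} of level $e$ is
\[g_e=\left\lceil\frac{\lambda m}{4L\cdot2^e}\right\rceil.\]
We use the coordinates $w_0$, $x_1,\ldots,x_m$ and $v_1,\ldots,v_m$.
In addition, there is a coordinate $z_{I,b}$ for each level $e$, each block $I$ of that level, and each multiple $b\in[m]$ of $g_e$.
We let $z_{I,0}$ denote the zero form.
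The number of additional coordinates is at most
\[\sum_{e=0}^{L-1}\frac{T}{2^e}\cdot\frac{m}{g_e}\ \le\ \frac{4L^2T}{\lambda}\ \le\ m,\]
so the dimension is at most $3m+1\le d$.

\paragraph{Good positions.}
For a block $I$ of level $e$ and a position $j\in[m]$, let $b(I,j)=g_e\lfloor j/g_e\rfloor$.
Suppose that $j_1,\ldots,j_{t-1}$ are the spent positions, where $t\le T$.
The \emph{remainder} of $j$ is the set
\[E_j=\bigcup_{I\in\mathcal D_t}\{r\in I : b(I,j)<j_r\le j\}.\]
Call $j$ \emph{good} if it is unspent and $|E_j|\le\lambda$.

\begin{lemma} \label{lem:good}
Whatever the spent positions are, at least $m/2$ positions are good.
\end{lemma}
\begin{proof}
Let $r$ lie in the block of level $e$ of $\mathcal D_t$.
Then $r\in E_j$ only if $j\ge j_r$ and the interval $[j_r,j]$ contains no multiple of $g_e$.
This holds for at most $g_e-1$ values of $j$.
Hence
\[\sum_{j=1}^m|E_j|\ \le\ \sum_{e=0}^{L-1}2^e(g_e-1)\ \le\ \frac{\lambda m}{4}.\]
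So at most $m/4$ positions have $|E_j|>\lambda$.
Moreover, fewer than $T\le m/4$ positions are spent.
\end{proof}

\paragraph{Targets.}
We again define the spent positions of a history by recursion.
Given those of $h$, let $p_1<\cdots<p_q$ be the $q$ smallest good positions, which exist by Lemma~\ref{lem:good}.
If $h$ is extended by $i_t$, put $j_t=p_{i_t}$.
A code thus determines distinct positions $j_1,\ldots,j_T$.
Its target is the vector with $w_0=1$ and
\[v_j=\sum_{r\in[T]:\,j_r\le j}\beta_r,\qquad
z_{I,b}=\sum_{r\in I:\,j_r\le b}\beta_r,\qquad
x_{j_r}=s_r\beta_r,\]
where $x_j=0$ at all other positions.

For a history $h$ of phase $t$ and $j\in[m]$, define the form
\[Y_j=v_j-\sum_{I\in\mathcal D_t}z_{I,b(I,j)}-\sum_{r\in E_j}\beta_r.\]
Evaluate it at the target of a code that extends $h$.
A phase $r<t$ with $j_r\le j$ lies in a unique block $I\in\mathcal D_t$.
Its term $\beta_r$ is subtracted exactly once: through $z_{I,b(I,j)}$ if $j_r\le b(I,j)$, and through $E_j$ otherwise.
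No other terms are subtracted.
So at this target
\begin{equation} \label{eq:Y}
Y_j=\sum_{r\ge t:\,j_r\le j}\beta_r.
\end{equation}
We put $p_0=0$ and $Y_0=0$, which agrees with~\eqref{eq:Y}.

\paragraph{Points and claims.}
For a history $h$ of phase $t$, write $y_i=Y_{p_i}-Y_{p_{i-1}}$ for $i\in[q]$, and define the points
\[a_i=2i\eta_t-Y_{p_i}\quad(0\le i\le q),\qquad
u_{i,c}=a_{i-1}+A_{t,c}(x_{p_i},y_i)\quad(i\in[q],\ c\in[R-1]).\]
Let $X$ be the set of all such points, over all histories.
The claims are listed below, where $\prec$ means ``precedes''.
The last column, computed using~\eqref{eq:split}, is the form whose positivity expresses the claim for a linear ranking.
\begin{center}
\begin{tabular}{lll}
\toprule
\emph{Name} & \emph{Claim} & \emph{Difference of the two points}\\
\midrule
$G(h,i)$ & $a_{i-1}\prec a_i$ & $G_t(y_i)$\\
$A(h,i,c)$ & $a_{i-1}\prec u_{i,c}$ & $A_{t,c}(x_{p_i},y_i)$\\
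$B(h,i,c)$ & $u_{i,c}\prec a_i$ & $B_{t,c}(x_{p_i},y_i)$\\
the only claim of $F(h)$ & $a_q\prec a_0$ & $Y_{p_q}-m\eta_t$\\
\bottomrule
\end{tabular}
\end{center}
Each difference has a nonzero coefficient at a coordinate $v_j$ or $x_j$, so each claim concerns two distinct points.

\begin{lemma} \label{lem:cycle}
These targets and claims form a $(T,q,\ell)$-system for the ranking game with arbitrary queries.
\end{lemma}
\begin{proof}
No total order satisfies $a_0\prec a_1\prec\cdots\prec a_q\prec a_0$, which proves~\ref{S1}.
An order with $a_{i-1}\prec u_{i,c}$ and $u_{i,c}\prec a_i$ has $a_{i-1}\prec a_i$, which proves~\ref{S2}.

For~\ref{S3}, evaluate the forms at the target of a code that extends $h$.
Since $j_t\le p_q$, equation~\eqref{eq:Y} gives $Y_{p_q}\ge\beta_t>m\eta_t$, so the claim of $F(h)$ holds.
Also by~\eqref{eq:Y}, $y_i$ is the sum of $\beta_r$ over all $r\ge t$ with $p_{i-1}<j_r\le p_i$.
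The term $r=t$ occurs in this sum exactly when $i=i_t$, and the later terms add up to at most $2\beta_{t+1}$.

If $i\ne i_t$, it follows that $0\le y_i\le2\beta_{t+1}$.
The position $p_i$ is unspent and differs from $j_t$, so $0\le x_{p_i}\le R\beta_{t+1}$.
Thus Lemma~\ref{lem:local}(a) applies.
If $i=i_t$, then $\beta_t\le y_i\le\beta_t+2\beta_{t+1}$ and $x_{p_i}=s_t\beta_t$, so Lemma~\ref{lem:local}(b) applies.
\end{proof}

\begin{lemma} \label{lem:count}
The set $X$ has at most $n$ points.
\end{lemma}
\begin{proof}
For a fixed $t$, the form $Y_j$ is determined by $j$ and $E_j$.
A good position has a remainder that is a subset of $[T]$ of size at most $\lambda$.
Including $j=0$, this leaves at most $(m+1)(T+1)^\lambda\le m^{\lambda+1}$ possible pairs $(j,E_j)$, where we used $T+1\le m/2$.

The point $a_0$ is the origin.
Any other point $a_i$ or $u_{i,c}$ is determined by $t$, by $i$, by $c$ (taking $c=0$ for $a_i$), and by the pairs of the two positions $p_{i-1}$ and $p_i$.
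Therefore
\[|X|\ \le\ 1+TqR\cdot m^{2\lambda+2}\ \le\ m^4\cdot m^{2\lambda}\cdot R\ \le\ n^{1/2}\cdot n^{1/4}\cdot n^{1/4}=n.\qedhere\]
\end{proof}

By Lemmas~\ref{lem:cycle} and~\ref{lem:count} and Theorem~\ref{th:system}, every strategy needs at least $Tq\ell/4+kq/2$ queries in expectation.
Since $q=\Omega(d)$ and $\ell=\Omega(\log n)$, estimate~\eqref{eq:T} completes the proof of Theorem~\ref{th:arbitrary}. \qed

\section{Conclusions}

In graph searching, the logarithm of the number of candidates bounds the number of queries.
For linear rankings with unrestricted counterexamples, and for proper learning of halfspaces, this bound has to be multiplied by the dimension.
The factor $d$ applies both to the $d\log n$ bits that describe the target and to the number of lies.
In the ranges of Corollary~\ref{cor:tight}, querying a weighted centerpoint is therefore optimal up to a constant.

Two questions remain.
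The first is whether the loss of up to $\log^2 d$ in Theorem~\ref{th:arbitrary} is real when $n$ is polynomial in $d$.
In our proof it comes only from the space used to store prefix sums.
The second concerns error rates close to $1/d$.
Theorem~\ref{th:upper} below loses a factor $\varepsilon^{-2}$ at the rate $(1-\varepsilon)/(d+2)$, and we have no matching lower bound in terms of $\varepsilon$.

\appendix

\section{Upper Bounds and Other Error Models} \label{sec:upper}

This appendix proves~\eqref{eq:upper} for all three games and derives Corollary~\ref{cor:tight}.
The argument is standard.
It follows the treatment of the error models in~\cite{DTUW19}, with a centerpoint in place of the median.
We also cover the \emph{linearly bounded} model with rate $\rho$, in which a length $t$ is fixed in advance and at most $\rho t$ of the first $t$ replies are lies.

We use Rado's centerpoint theorem~\cite{Rad46}.
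It states that for any finite set of points in $\R^D$ with nonnegative weights, there is a point $z$ such that every closed halfspace containing $z$ has at least a $1/(D+1)$ fraction of the total weight.

In each game, the targets correspond to the cells of an arrangement of $N$ hyperplanes through the origin of $\R^D$, where $D\le d+1$ and $N<n^2$ for $n\ge2$.
Every claim says that the form of one of these hyperplanes, suitably oriented, is positive.
There are at most $(N+1)^D$ cells, so $\ln|\cH|\le2(d+1)\ln n$.

\begin{theorem} \label{th:upper}
Each of the three games has a deterministic strategy that ends the game:
\begin{enumerate}[label=\textup{(\roman*)}]
\item within $1+2(d+2)(\ln|\cH|+k)$ rounds, if there are at most $k$ lies;
\item within $t$ rounds in the linearly bounded model with rate $\rho=\frac{1-\varepsilon}{d+2}$, for any fixed length $t>4\varepsilon^{-2}(d+2)\ln|\cH|$;
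\item within $\lceil4\varepsilon^{-2}(d+2)(\ln|\cH|+\ln\delta^{-1})\rceil$ rounds with probability at least $1-\delta$, in the probabilistic model with $p\le\frac{1-\varepsilon}{d+2}$.
\end{enumerate}
Here $0<\varepsilon\le1$.
\end{theorem}
\begin{proof}
Let $\alpha=1/(d+2)$ and fix $\Gamma>1$.
Choose one vector in each cell and give it weight $1$.
In each round, find a centerpoint $z$ of the weighted vectors, and query the hypothesis of a cell whose closure contains $z$.
After a counterexample, divide by $\Gamma$ the weight of every vector that violates it.

If the returned claim is $f>0$, then $f$ is negative on the queried cell, and so $f(z)\le0$.
The halfspace $\{f\le0\}$ therefore has at least an $\alpha$ fraction of the weight, and all chosen vectors in it violate the claim.
Let $k_t$ be the number of lies in the first $t$ rounds.
If none of these rounds ends the game, then comparing the weight of the target with the total weight gives
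\begin{equation} \label{eq:weights}
\Gamma^{-k_t}\ \le\ |\cH|\cdot\exp\bigl(-\alpha(1-1/\Gamma)\,t\bigr).
\end{equation}
Taking $\Gamma=2$ proves (i).

For the other two parts, let $\theta=\varepsilon/2$, $\Gamma=1/(1-\theta)$ and $\rho=(1-\varepsilon)\alpha$.
In the linearly bounded model, $\Gamma^{k_t}\le e^{\rho t(\Gamma-1)}$.
In the probabilistic model, $\E[\Gamma^{k_t}]\le(1+\rho(\Gamma-1))^t\le e^{\rho t(\Gamma-1)}$.
Moreover,
\[\rho(\Gamma-1)=\frac{\alpha\theta(1-2\theta)}{1-\theta}\ \le\ \alpha\theta(1-\theta).\]
In the first model, \eqref{eq:weights} thus implies $1\le|\cH|e^{-\alpha\theta^2t}$, which proves (ii).
In the second, \eqref{eq:weights} and Markov's inequality bound the probability that the game lasts more than $t$ rounds by $|\cH|e^{-\alpha\theta^2t}$, which proves (iii).
\end{proof}

\subsection*{Proof of Corollary~\ref{cor:tight}}

The upper bounds are parts (i) and (iii) of Theorem~\ref{th:upper}, the latter with $\varepsilon=1/2$.
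For the lower bounds, note that $n\ge d^3$ gives $\log(2n/d^2)\ge\frac13\log n$.
Likewise, $n\ge2^{\log^3 d}$ implies $n\ge d^8$ for $d\ge d_0$, and makes the minimum in Theorem~\ref{th:arbitrary} equal to $1$.
This proves part (i) of the corollary.

For part (ii), suppose that a strategy ends the game within $t$ rounds with probability at least $1/2$ against every Responder of the probabilistic model.
These include the Responders that never use their permission to lie.
Restarting the strategy after every $t$ rounds gives expected length at most $2t$ against every truthful Responder.
Part (i) with $k=0$ now gives $t=\Omega(d^2\log n)$. \qed

\section{Summary of Results}

Table~\ref{tab:summary} lists the lower bounds on the main term, that is, for $k=0$, with $d\ge d_0$.
In every row the upper bound is $\bigo(d^2\log n)$, and $k$ lies add $\Theta(dk)$ queries to both bounds.

\begin{table}[ht]
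\caption{Lower bounds on the number of queries for $n$ points in $\R^d$.}
\label{tab:summary}
\begin{center}
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lllll}
\toprule
\emph{Target} & \emph{Queries} & \emph{Range} & \emph{Earlier bound} & \emph{This paper}\\
\midrule
classifier & linear & $n\ge d^3$ & $\Omega(d\log n)$ & $\Omega(d^2\log n)$\\
ranking & linear & $n\ge d^3$ & $\Omega(d\log n)$ & $\Omega(d^2\log n)$\\
ranking & arbitrary & $n\ge2^{\log^3 d}$ & $\Omega(d\log n)$ & $\Omega(d^2\log n)$\\
ranking & arbitrary & $d^8\le n<2^{\log^3 d}$ & $\Omega(d\log n)$ & $\Omega(d^2\log^2 n/\log^3 d)$\\
\bottomrule
\end{tabular}
\end{center}
\end{table}

\end{document}
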